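\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\hal}{\widehat{\alpha}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Cont}{Cont}

\begin{document}

\title[Non-degeneracy of the contact Hofer norm]{An elementary proof of the non-degeneracy of the contact Hofer norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

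\begin{abstract}
Shelukhin proved that the contact Hofer norm of every closed contact manifold is non-degenerate. His argument rests on the energy-capacity inequality of Lalonde and McDuff, and hence on pseudoholomorphic curves. We give a short proof that assumes no rigidity theorem. We embed a thickened frame bundle of the contact manifold in standard contact Euclidean space. There the statement follows from finite-dimensional Morse theory and the fact that the exponential map of the unitary group has non-negative Jacobian.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The non-degeneracy of Hofer's norm on Hamiltonian diffeomorphisms was proved for $\R^{2n}$ by Hofer \cite{Hofer}, reproved with generating functions by Viterbo \cite{V92}, and extended to all symplectic manifolds by Lalonde-McDuff \cite{LM}. A contact counterpart of this norm was considered by Rybicki \cite{Ry1,Ry2} and by Shelukhin \cite{Sh}, who showed that it is non-degenerate on every closed contact manifold. Shelukhin lifts a contact isotopy to the symplectization, modifies it by a trick of Usher \cite{Usher}, cuts it off, and applies the energy-capacity inequality of \cite{LM}. All the rigidity comes from this last step, which depends on a non-squeezing theorem for arbitrary symplectic manifolds, proved with pseudoholomorphic curves. Later, Dimitroglou Rizell-Sullivan \cite{DRS} obtained a Legendrian version from a Rabinowitz-Floer complex. Proofs without holomorphic curves are known for special manifolds, for instance by microlocal sheaves for cosphere bundles \cite{AIKL}.

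The purpose of this note is to prove Shelukhin's theorem for all closed contact manifolds by elementary means. We use textbook differential topology, Morse theory on $\R^l$, and standard contact normal forms.

The idea is as follows. Suppose that a contact isotopy of small energy displaces a ball $B$. We lift it to a thickening of the unitary frame bundle, which is an open subset of some $J^1\R^m$. The lift moves a small Legendrian sphere $\Sigma$ off a very thin set around the fibres over $B$. Inside this set we wind $\Sigma$ around the fibres by a fast geodesic flow. By a commutator argument, the wound sphere can also be reached from $\Sigma$ with small energy. But small energy creates sheets of a front only in nearby pairs of opposite signs, while the geodesic flow of the unitary group creates sheets of a single sign in a fixed range of heights.

Each ingredient has a history. Lemma \ref{L:gf} is the theorem of Chaperon and Chekanov \cite{Chap,Ch96}, with essentially Chaperon's proof. Lemma \ref{L:zigzag} combines Morse's lacunary principle with the usual energy estimate for generating functions (cf. \cite{V92,Zap}), and is an instance of the stability of barcodes. The thickening is Sternberg's minimal coupling \cite{St}. Related embeddings into standard spaces are used by Gotay-Tuynman \cite{GT}, and by Nadler-Shende \cite{NS}, who also pass to a bundle to remove a topological obstruction; see also \cite{Fr} for generating functions in Liouville manifolds. The closest strategy that we know in contact topology is that of \cite{HMP}, where small positive loops on overtwisted manifolds are excluded by embedding a thickening in a Stein fillable manifold. The commutator argument goes back to Eliashberg-Polterovich \cite{EP} and Chekanov \cite{Ch00}. Fast geodesic flows near a Lagrangian were used by Viterbo \cite{V90}, and the sign computation is the elementary part of Bott's work on geodesics in Lie groups \cite{Bott}. We have not seen these ingredients combined in this way.

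\subsection{Main results}

Let $(N^{2n+1},\xi=\ker\al)$ be a closed connected co-oriented contact manifold, and put $\G=\Cont_0(N,\xi)$. A contact vector field $X$ and its Hamiltonian $H$ determine each other by
\begin{equation}\label{E:ham}
\al(X)=H,\qquad \iota_Xd\al=dH(R)\,\al-dH,
\end{equation}
where $R$ is the Reeb field.

\begin{df}
For $\psi\in\G$ set
\[|\psi|_\al=\inf\int_0^1\max_N|H_t|\,dt,\]
the infimum being taken over the Hamiltonians of all contact isotopies from $1$ to $\psi$. On open manifolds we use the same notation, with compactly supported isotopies.
\end{df}

The following is the main theorem of \cite{Sh}.

\begin{thm}[Shelukhin]\label{T:main}
For all $\phi,\psi\in\G$:
\begin{enumerate}[label=(\roman*)]
\item\label{i} $|\psi|_\al=0$ if and only if $\psi=1$;
\item\label{ii} $|\phi\psi|_\al\le|\phi|_\al+|\psi|_\al$;
\item\label{iii} $|\psi^{-1}|_\al=|\psi|_\al$;
\item\label{iv} $|\psi\phi\psi^{-1}|_\al=|\phi|_{\psi^*\al}$.
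\end{enumerate}
\end{thm}

Properties \ref{ii}--\ref{iv} are formal and hold on open manifolds as well. We recall their proofs at the end and use them freely. Property \ref{i} comes from the positivity of displacement energy.

\begin{prop}\label{P:disp}
For every non-empty open set $B\subset N$ there is a constant $c(B,\al)>0$ such that $|\psi|_\al\ge c(B,\al)$ whenever $\psi\in\G$ and $\psi(B)\cap B=\emptyset$.
\end{prop}

\begin{rmk}
The simplification consists in removing \cite{LM} from the proof without putting any comparable theorem in its place. We obtain Theorem \ref{T:main} in full. We do not recover the explicit value of $c(B,\al)$ in terms of Gromov width found in \cite{Sh}, and our argument uses that $N$ is closed.
\end{rmk}

\begin{rmk}
A reader willing to quote \cite{LM} can also shorten the deduction in \cite{Sh}, by the usual commutator estimate. Let $\overline\psi_t$ and $\overline H_t=rH_t$ be the lifts of an isotopy and its Hamiltonian to $(N\times\R_{>0},d(r\al))$. Let $g$ be a compactly supported Hamiltonian diffeomorphism of this manifold. The path $\overline\psi_t^{-1}g\overline\psi_t$ has the compactly supported Hamiltonian $(\overline H_t\circ g^{-1}-\overline H_t)\circ\overline\psi_t$, which is bounded by $C_g\max|H_t|$. If $|\psi|_\al=0$, the non-degeneracy of Hofer's metric forces $\overline\psi$ to commute with every $g$, so $\psi=1$. This remark is not used below.
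\end{rmk}

\section{Proofs}

We begin with two lemmas about $J^1\R^m$, with coordinates $(u,w,z)$ and contact form $\al_0=dz-w\,du$. We say that the point $(u,w,z)$ lies \emph{over} $u$ and has \emph{height} $z$. Subscripts that are coordinates denote partial derivatives.

A function $S(u,e)$ on $\R^m\times\R^l$ \emph{generates} a Legendrian $\Sigma$ if $0$ is a regular value of $S_e$ and $(u,e)\mapsto(u,S_u,S)$ is a diffeomorphism from $\{S_e=0\}$ onto $\Sigma$. In particular $\Sigma$ is then orientable. We call $S$ \emph{tame} if the map $(u,e)\mapsto(u,S_e)$ is proper.

\begin{lma}[Chaperon, Chekanov]\label{L:gf}
Suppose that $\Sigma$ has a tame generating function, and let $\{\Theta_t\}_{t\in[0,1]}$ be the flow of a compactly supported Hamiltonian $H_t$. Then the Legendrians $\Theta_t(\Sigma)$ are generated by a smooth family $S^t$, tame uniformly in $t$, such that $\del_tS^t$ is bounded and $|\del_tS^t|\le\max|H_t|$ on $\{S^t_e=0\}$.
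\end{lma}

\begin{proof}
First let $\phi(u,w,z)=(U,W,Z)$ be a contactomorphism that is supported in a fixed compact set and $C^1$-close to $1$. Write $\phi^*\al_0=\la\al_0$ and $\zeta=z+w(U-u)$. Then $(U,w,\zeta)$ are global coordinates, in which we write $Z=\Phi(U,w,\zeta)$ and $u=\bar u(U,w,\zeta)$. The functions $\Phi-\zeta$, $\bar u-U$ and $\la-1$ have compact support, and the contact condition reads
\[d\Phi=W\,dU+\la\,\big(d\zeta-w\,dU-(U-\bar u)\,dw\big).\]
Given a tame $S$ generating $\Sigma$, put
\[S'(U;u,w,e)=\Phi\big(U,\,w,\,S(u,e)+w(U-u)\big).\]
Then
\[dS'=W\,dU+\la\,\big(S_e\,de+(S_u-w)\,du+(\bar u-u)\,dw\big).\]
The equations $S_e=0$, $S_u=w$, $\bar u=u$ say exactly that $(u,w,S)$ is the point of $\Sigma$ given by $(u,e)$, and that $\phi$ sends it to $(U,S'_U,S')$. They are regular: vary $(u,e)$, $w$ and $U$ in turn, and use that $\bar u-U$ is $C^1$-small. So $S'$ generates $\phi(\Sigma)$. It is tame, since bounds on $U$ and on its three fibre derivatives bound first $u$, then $e$, then $w$.

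Now apply this construction successively to $\Theta_{jt/L}\Theta_{(j-1)t/L}^{-1}$ for $j=1,\dots,L$, with $L$ large. Each step preserves uniform tameness and the boundedness of the $t$-derivative. A trajectory of $\Theta_t$ starting on $\Sigma$ lifts to a curve $(u(t),e(t))$ on which $S^t_e=0$. Differentiating $z=S^t(u,e)$ along it gives $\del_tS^t=\dot z-w\dot u=H_t$.
\end{proof}

A regular point of the projection $u$ from an oriented Legendrian to $\R^m$ has a \emph{sign}, namely that of the Jacobian.

\begin{lma}\label{L:zigzag}
Let $\Sigma$ be a closed connected Legendrian with a tame generating function and with no point over $u_0$. Let $|\Theta|_{\al_0}<\eps$, and suppose that $\Theta(\Sigma)$ has a point of height $c$ over $u_0$. Then the points of $\Theta(\Sigma)$ over $u_0$ with heights in $[c-3\eps,c+3\eps]$ cannot all be regular and of the same sign.
\end{lma}

\begin{proof}
Choose $H$ generating $\Theta$ and $\eta>0$ with $\int_0^1\max|H_t|\,dt+\eta<\eps$. Put $f_t=S^t(u_0,\cdot)$, with $S^t$ as in Lemma \ref{L:gf}. Let $\chi:[0,1]\times\R^l\to[0,1]$ vanish near the compact set $\{\nabla f_t=0\}$ and equal $1$ where $|\del_tf_t|\ge\max|H_t|+\eta$. By tameness the vector field $-\chi\,\del_tf_t\,\nabla f_t/|\nabla f_t|^2$ is bounded. Along its flow $\Psi_t$ the function $f_t$ changes at the rate $(1-\chi)\del_tf_t$. Hence $f=f_1$ and $\tilde f=f_0\circ\Psi_1^{-1}$ satisfy $|f-\tilde f|<\eps$. Writing $f^s=\{f\le s\}$, we get
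\[(f^c,f^{c-3\eps})\subset(\tilde f^{c+\eps},\tilde f^{c-2\eps})\subset(f^{c+2\eps},f^{c-\eps}).\]
The gradients of $f_0$ and $f$ are proper, so Morse theory applies to both. As $f_0$ has no critical points, the middle pair has zero homology. Therefore the composition
\begin{equation}\label{E:zero}
H_j(f^c,f^{c-3\eps})\to H_j(f^c,f^{c-\eps})\to H_j(f^{c+2\eps},f^{c-\eps})
\end{equation}
vanishes for every $j$.

The points of $\Theta(\Sigma)$ over $u_0$ are the critical points of $f$, and their heights are the critical values. The projection is the restriction of $(u,e)\mapsto(u,S^1_e)$ to the preimage of $\R^m\times0$, and this map has Jacobian $\det S^1_{ee}$. So regular points are non-degenerate critical points, and their signs are $(-1)^{\mathrm{index}}$, up to one overall sign.

Suppose that the conclusion fails, and let $j$ be the index of a critical point of value $c$. Then the middle group in \eqref{E:zero} is non-zero. No critical point with value in $[c-3\eps,c+3\eps]$ has index $j\pm1$, so $H_{j-1}(f^{c-\eps},f^{c-3\eps})=H_{j+1}(f^{c+2\eps},f^c)=0$. Thus the first arrow in \eqref{E:zero} is onto and the second is injective, a contradiction.
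\end{proof}

Next we pass from $N$ to $J^1\R^m$. Let $G=U(n+1)$, and give its Lie algebra $\fg$ an invariant inner product. Let $\pi:P\to N$ be the unitary frame bundle of $\xi\oplus\C$, for a complex structure on $\xi$ compatible with $d\al$. To prove Proposition \ref{P:disp} we may shrink $B$. So we assume that $B$ is a Darboux ball centred at $0$, with $\al=dz-y\,dx$, and we choose a connection form $\theta$ that is trivial on $P|_B=B\times G$. Put
\[Y=P\times\{(\mu,q,p)\in\fg\times\R^k\times\R^k:\ |\mu|,|q|,|p|<\rho\},\qquad \hal=\pi^*\al-\langle\mu,\theta\rangle-p\,dq,\]
and write $\pi$ also for the projection $Y\to N$. On $\pi^{-1}(B)$ we have, with $\gamma\in G$,
\[\hal=dz-y\,dx-\langle\mu,\gamma^{-1}d\gamma\rangle-p\,dq,\]
which is the standard form of $J^1(\R^n\times G\times\R^k)$. Abbreviate $a=(x,y,z,q,p)$. Let $O=\{a=0,\ \mu=0\}\cong G$, and let $o\in O$ be the point $\gamma=1$. Near $o$ write $\gamma=\exp v$ and $\langle\mu,\gamma^{-1}d\gamma\rangle=\langle\nu,dv\rangle$. Then $\hal=\al_0$ in the coordinates
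\[u=(x,v,q),\qquad w=(y,\nu,p),\qquad z.\]

We need two standard normal form results. The \emph{neighbourhood theorem} says that a contactomorphism of contact submanifolds, covered by an isomorphism of their conformal symplectic normal bundles, extends to an ambient contactomorphism near any compact subset. (In \cite[Theorem 2.5.15]{Ge} the submanifolds are compact. The Moser vector field in the proof vanishes along the submanifold, so the same proof gives this version.) The \emph{disc theorem} \cite[Theorem 2.6.7]{Ge} says that two co-orientation preserving contact embeddings of a standard closed ball in a connected contact manifold of the same dimension differ by an ambient contact isotopy.

\begin{lma}\label{L:embed}
For suitable $k\ge1$ and $\rho>0$ the form $\hal$ is contact, and $Y$ embeds as an open contact submanifold of $J^1\R^m$, $m=n+\dim G+k$, so that:
\begin{enumerate}[label=(E\arabic*)]
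\item\label{E1} $\al_0|_Y$ is $\hal$ times a positive function bounded by a constant $C$;
\item\label{E2} on an open neighbourhood $\cU$ of $o$, the embedding is given by the coordinates $(u,w,z)$;
\item\label{E3} $o$ is the only point of $O$ over $u=0$.
\end{enumerate}
\end{lma}

\begin{proof}
Along $\mu=0$ the kernel of $\al'=\pi^*\al-\langle\mu,\theta\rangle$, equipped with $d\al'$, is the sum of $\pi^*\xi$ and the trivial symplectic bundle $\fg\oplus\fg$. Moreover $\pi^*\xi\oplus\C$ is trivial. So for small $\rho$ the form $\al'$ is contact on $N'=P\times\{|\mu|<\rho\}$, and its kernel is stably trivial.

Choose a smooth embedding $u':N'\to\R^m$. Since $du'$ is injective, $\al'=-w'\,du'$ for some $w':N'\to\R^m$. Then $(u',w',0)$ embeds $N'$ in $J^1\R^m$ and pulls $\al_0$ back to $\al'$. Its symplectic normal bundle is stably trivial, so it becomes trivial, of rank $2k>0$, after we increase $m$. After we decrease $\rho$, the neighbourhood theorem gives an embedding of $Y$ with \ref{E1}, because $P$ is compact. The disc theorem gives \ref{E2}.

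Property \ref{E3} now holds near $o$. Contact vector fields span every tangent space, and $\dim O<m=\operatorname{codim}\{u=0\}$. So by transversality a generic small contactomorphism supported away from $o$ achieves \ref{E3}.
\end{proof}

We now fix a base point and a Legendrian sphere. By Sard's theorem there are arbitrarily small $v_0\ne0$ such that $\gamma_0=\exp v_0$ is a regular value of $\exp:\fg\to G$. Put $u_0=(0,v_0,0)$. By \ref{E3} we may choose $v_0$ so that $\gamma_0\in O$ lies in $\cU$ and is the only point of $O$ over $u_0$.

Let $\kappa$ be a smooth unbounded function on $[0,\infty)$ with $\kappa=0$ on $[0,1]$ and $\kappa'>0$ on $(1,\infty)$. For $r>0$ put $K=r^2\big(\kappa(|x|/r)+\kappa(|\nu|/r)+\kappa(|q|/r)\big)$. The function
\[S(x,v,q;\nu,\tau)=\langle\nu,v\rangle+\tfrac13\tau^3+\tau(K-r^2)+\tfrac23r^3\]
is tame, since a bound on $S_\tau=\tau^2+K-r^2$ bounds $(\nu,\tau)$. It generates the Legendrian $\Sigma$ parametrized by the sphere $\{\tau^2+K=r^2\}$ in $(x,\nu,q,\tau)$-space through
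\[v=-\tau K_\nu,\qquad y=\tau K_x,\qquad p=\tau K_q,\qquad z=\langle\nu,v\rangle+\tfrac23(r^3-\tau^3).\]
This sphere is embedded, because the last equation recovers $\tau$. It shrinks to $o$ as $r\to0$. Fix $r<\rho/2$ so small that $\Sigma\subset\cU\subset\pi^{-1}(B)$ and $\Sigma$ has no point over $u_0$. The formulas show that
\begin{equation}\label{E:flat}
p=0\quad\text{on}\quad\Sigma\cap\{|q|\le r\}.
\end{equation}
They also show that $\Sigma\cap O=\{o\}$, and that near $o$ the sphere coincides with the plane $\Pi=\{\gamma=1,\ y=0,\ p=0,\ z=0\}$. By compactness we can therefore fix $0<\de\le r/2$ such that $V=\{|a|\le\de,\ |\mu|\le\de\}$ is a compact neighbourhood of $O$ in $\pi^{-1}(B)$ and:
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $\Sigma\cap V=\Pi\cap V$;
\item\label{V2} the points of $V$ over $u_0$ are those with $x=0$, $q=0$, $\gamma=\gamma_0$, and they lie in $\cU$.
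\end{enumerate}

The next lemma is the heart of the proof. The point is that $h$ does not depend on $\sigma$.

\begin{lma}\label{L:wind}
There is $h>0$ with the following property. For every sufficiently small $\sigma>0$ there is a contactomorphism $g$ of $Y$, supported in $V\cap\{|\mu|\le\sigma\}$ and with $0<g^*\hal/\hal\le2$, such that every $\Theta$ with $\Theta(\Sigma)=g(\Sigma)$ has $|\Theta|_{\al_0}\ge h/9$.
\end{lma}

\begin{proof}
Let $b(s)=\exp(-s^2/(1-s^2))$ for $0\le s<1$ and $b(s)=0$ for $s\ge1$. Put $\ell=b-sb'$. On $(0,1)$ we have $b'<0$, and $b''$ has the sign of $3s^4-1$. Since $\ell'=-sb''$, the function $\ell$ first increases from $\ell(0)=1$ and then decreases to $\ell(1)=0$. Thus
\begin{equation}\label{E:profile}
0<\ell(s)<1\quad\Longrightarrow\quad b'(s)<0<b''(s).
\end{equation}
Fix a function $\beta(a)$ supported in $\{|a|<\de\}$ and equal to $1$ on $\{|a|\le\de/2\}$. For $\sigma<\de$ let $g$ be the time-one map of the $\hal$-Hamiltonian
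\[F=\beta(a)E(\mu),\qquad E(\mu)=h\,b(|\mu|/\sigma).\]
By \eqref{E:ham},
\begin{gather*}
\dot x=-F_y,\qquad \dot y=F_x+yF_z,\qquad \dot q=-F_p,\qquad \dot p=F_q+pF_z,\\
\dot z=F-yF_y-pF_p-\langle\mu,F_\mu\rangle,
\end{gather*}
and the logarithm of the conformal factor changes at the rate $F_z$. With $s=|\mu|/\sigma$ we have $\langle\mu,F_\mu\rangle=h\beta sb'(s)$, so all these rates are $O(h)$ uniformly in $\sigma$. Fix $h$ so small that $|\dot a|\le\de/5$ and $g^*\hal/\hal\le2$ for all $\sigma$.

\emph{The points over $u_0$.} Consider a trajectory that starts on $\Sigma$ and ends over $u_0$. It is not constant, so it lies in $V$. By \ref{V1} and \ref{V2} it starts on $\Pi$ and ends with $x=0$, $q=0$. Hence $|a|\le\de/5$ at the start, and the trajectory stays in $\{|a|<\de/2\}$, where $F=E$. There the flow is a reparametrized geodesic flow of $G$: the variables $x,y,q,p,\mu$ are constant, $\gamma^{-1}\dot\gamma=-\nabla E(\mu)$ and $\dot z=h\ell(s)$. So the points of $g(\Sigma)$ over $u_0$ correspond exactly to the solutions $\mu$ of
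\[\exp(-\nabla E(\mu))=\gamma_0,\]
and their heights are $h\ell(|\mu|/\sigma)$.

\emph{Their signs.} Use $(x,\mu,q)$ as oriented coordinates on the connected set $\Sigma\cap V$. Near each of these points the projection of $g(\Sigma)$ is
\[(x,\mu,q)\mapsto\big(x,\ \log\exp(-\nabla E(\mu)),\ q\big),\]
where $\log$ is the inverse of $\exp$ near $0$. In the left trivialization, the Jacobian of $\exp$ at $X\in\fg$ is $\det\big((1-e^{-\mathrm{ad}_X})/\mathrm{ad}_X\big)$. This is non-negative, because the non-zero eigenvalues of the skew-symmetric operator $\mathrm{ad}_X$ come in complex conjugate pairs. It is positive when $\exp X=\gamma_0$, as $\gamma_0$ is a regular value. The Hessian of $E$ has the radial eigenvalue $hb''(s)/\sigma^2$, and its other eigenvalues equal $hb'(s)/(s\sigma^2)$. By \eqref{E:profile}, all points over $u_0$ with heights in $(0,h)$ are therefore regular and of the same sign.

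\emph{A point in the middle.} The map $-\nabla E$ sends $\{\frac13\le\ell(|\mu|/\sigma)\le\frac23\}$ onto a shell $\{A/\sigma\le|X|\le A'/\sigma\}$, where $0<A<A'$ do not depend on $\sigma$. The matrices $v_0+2\pi ij\,\mathrm{Id}$, $j\in\Z$, are equally spaced on a line, and all have exponential $\gamma_0$. For small $\sigma$ one of them lies in the shell. So $g(\Sigma)$ has a point over $u_0$ of height $c\in[h/3,2h/3]$.

If $\Theta(\Sigma)=g(\Sigma)$ and $|\Theta|_{\al_0}<\eps<h/9$, then $[c-3\eps,c+3\eps]\subset(0,h)$, contrary to Lemma \ref{L:zigzag}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:disp}]
Fix a compactly supported $\chi:[0,\rho)\to[0,1]$ equal to $1$ on $[0,\rho/2]$. None of the choices made so far depends on $\psi$. Let $H_t$ generate $\psi$, where $\psi(B)\cap B=\emptyset$, and put $\eps=\int_0^1\max|H_t|\,dt$. We show that
\[\eps\ge\min\Big\{\frac{r}{2\max|\chi'|},\ \frac{h}{27C}\Big\}.\]
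So assume that $\eps\max|\chi'|\le r/2$. Let $\phi$ be the time-one map on $(Y,\hal)$ of
\[\widehat H_t=\chi(|\mu|)\,\chi(|q|)\,\chi(|p|)\,H_t\circ\pi.\]
Then $|\phi|_{\hal}\le\eps$. We claim that $\phi(\Sigma)$ misses $V\cap\{\mu=0\}$.

Suppose that a trajectory starts on $\Sigma$ and ends in this set. By \eqref{E:ham},
\[\dot q=-\del_p\widehat H_t,\qquad \dot p=\del_q\widehat H_t+d\widehat H_t(R)\,p,\]
where $R$ is the Reeb field of $\hal$. The first equation gives $|q|\le\de+\eps\max|\chi'|\le r$ at all times. Hence $\del_q\widehat H_t=0$ along the trajectory, and $p(0)=0$ by \eqref{E:flat}. The second equation now gives $p\equiv0$. Along $\{\mu=0,\ p=0,\ |q|\le r\}$ the $\theta$-horizontal lift of the vector field of $H_t$ satisfies \eqref{E:ham} for $\hal$ and $\widehat H_t$. Our trajectory ends in this set, so by uniqueness of solutions it is the horizontal lift of a trajectory of $H_t$. The latter starts and ends in $B$, which is impossible. This proves the claim.

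Since $\phi(\Sigma)\cap V$ is compact, it misses $\{|\mu|\le\sigma\}$ for small $\sigma$. The map $g$ of Lemma \ref{L:wind} then fixes $\phi(\Sigma)$ pointwise. So $\Theta=g\phi^{-1}g^{-1}\phi$, extended by the identity to $J^1\R^m$, satisfies $\Theta(\Sigma)=g(\Sigma)$. By Lemma \ref{L:wind}, \ref{E1} and Properties \ref{ii}--\ref{iv},
\[\frac h9\le|\Theta|_{\al_0}\le C\,|\Theta|_{\hal}\le C\big(|\phi|_{g^*\hal}+|\phi|_{\hal}\big)\le3C\eps.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The formal properties are proved as in \cite{Sh}. Let $F_t$ and $H_t$ generate isotopies $\phi_t$ and $\psi_t$ ending at $\phi$ and $\psi$. The path $\psi_t$ followed by $\phi_t\psi$ has Hamiltonian $H$ followed by $F$, and reparametrizing time to make it smooth does not change the integral. This gives \ref{ii}. The path $\psi_{1-t}\psi^{-1}$ has Hamiltonian $-H_{1-t}$, which gives \ref{iii}. If $X_t$ generates $\phi_t$, then $\psi\phi_t\psi^{-1}$ has Hamiltonian $(\psi^*\al)(X_t)\circ\psi^{-1}$, which gives \ref{iv}.

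Finally, $|1|_\al=0$. Every $\psi\ne1$ displaces a non-empty open set, so $|\psi|_\al>0$ by Proposition \ref{P:disp}.
\end{proof}

\end{document}
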